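\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\sU}{\mathsf U}
\newcommand{\sN}{\mathsf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Var}{\operatorname{Var}}
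\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Posterior Sampling in Spiked Matrix Models with General Noise,\\ up to the Dynamical Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study sampling from the posterior of a rank-one matrix whose entries are observed through a noisy channel, at constant signal-to-noise ratio. Montanari and Wu proved that a diffusion sampler is accurate in normalized Wasserstein distance when the noise is Gaussian and the signal is strong enough.

We give a polynomial-time sampler whose total variation error is any prescribed inverse power of the dimension. It applies to every finitely supported prior and to a broad class of channels, including Gaussian, Laplace, Student, binary and Poisson observations. It works at every non-critical signal-to-noise ratio for which state evolution has a single stable fixed point. This range depends on the channel only through its Fisher information, and it can be strictly larger than the range conjectured for diffusion sampling. For almost every signal-to-noise ratio outside it, either the posterior shatters, or sampling would give a better estimator than approximate message passing.
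\end{abstract}

\tableofcontents

\section{Introduction}

Most Bayesian procedures access the posterior distribution through samples, and in high dimension it is rarely known whether samples can be produced efficiently. A standard test case is rank-one matrix estimation. One draws $\theta_1,\dots,\theta_n$ independently from a prior $\pi$ and observes
\begin{equation}\label{eq:model}
X_{ij}\sim P_{\beta\theta_i\theta_j/\sqrt n},\qquad 1\le i<j\le n,
\end{equation}
independently given $\theta$. The family $(P_w)$ is the noise channel, and $\beta>0$ is the signal-to-noise ratio. With $\lambda(\cdot,w)=dP_w/dP_0$, the posterior is
\begin{equation}\label{eq:post}
\mu_X(d\sigma)=\frac1{Z_X}\prod_{i<j}\lambda\big(X_{ij},\beta\sigma_i\sigma_j/\sqrt n\big)\,\pi^{\otimes n}(d\sigma).
\end{equation}
The choice $P_w=\sN(w,1)$ gives the spiked Wigner model. For that model and a finitely supported prior, Montanari and Wu \cite[Theorem 3]{MW} achieve $W_2(\mu_X,\mu_X^{\rm alg})\le\xi\sqrt n$ for any fixed $\xi>0$, provided $\beta\ge\beta_0(\pi)$. Their algorithm discretizes a diffusion whose drift is computed by approximate message passing (AMP). They conjecture that it works for all $\beta$ above a threshold $\beta_{\rm alg}(\pi)$.

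This paper extends that theorem to non-Gaussian noise, to total variation distance, and to the whole non-critical range of $\beta$ in which efficient sampling is predicted.

\subsection{The interpolation path and the associated sampling algorithm}

Consider the models obtained from \eqref{eq:model} by keeping a fraction $s/\beta^2$ of the entries and adding a Gaussian observation of $\theta$ of strength $t$. A diffusion sampler keeps $s=\beta^2$ and increases $t$. This path can cross a first-order phase transition \cite{GDKZ}. We use instead the line of Guerra's interpolation \cite{Gue},
\begin{equation}\label{eq:line}
t=(\beta^2-s)q_*,\qquad 0\le s\le\beta^2,
\end{equation}
where $q_*$ is the limiting overlap between two posterior samples. It joins $\mu_X$ to a product measure. If state evolution has a single stable fixed point for $\mu_X$, it has a single one all along the line.

The algorithm traverses the line twice.
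\begin{itemize}
\item[$(i)$] On the way down, it deletes the entries in a constant number of batches. Each batch is multiplied by a rough estimate of $\theta$ computed from the remaining data. By a central limit theorem, the product acts as Gaussian side information, whatever the channel.
\item[$(ii)$] On the way up, it starts from an exact sample of the product measure. It undoes the changes one variable at a time, running Glauber dynamics in between.
\end{itemize}
Step $(ii)$ only requires that functions of two spins relax under the stationary dynamics. We prove this by applying the cavity method to the resolvent of the Glauber generator.

\subsection{Noise channels and state evolution}

Throughout, $\pi$ has finite support $\Sigma\subset\mathbb R$ and unit second moment, and $M=\max_{b\in\Sigma}|b|$. We scale $w$ so that the channel has unit Fisher information.

\begin{assumption}\label{ass:noise}
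There are functions $S,B$ and constants $\alpha,c>0$, with $E_0S^2=1$ and $E_0e^{cB}<\infty$, such that for small $w$
\[
|\log\lambda(x,w)|\le|w|B(x),\qquad \|\lambda(\cdot,w)-1-wS\|_{L^2(P_0)}=O(|w|^{1+\alpha}),\qquad E_wS=w+O(w^2).
\]
Here $E_w$ is expectation under $P_w$.
\end{assumption}

The third condition follows from the second when $\alpha=1$. This covers regular one-parameter exponential families, such as Gaussian, Bernoulli and Poisson observations, and additive logistic or Student noise. Additive Laplace noise satisfies the assumption with $\alpha=1/2$. The class is closed under erasing a constant fraction of the entries at random.

Let $\Theta\sim\pi$ and $z=\gamma\Theta+\sqrt\gamma\,g$, with $g$ standard normal. Write $\sF(z;\gamma)$ and $\sV(z;\gamma)$ for the posterior mean and variance of $\Theta$, and set
\[
\psi(\gamma)=\E\,\sF^2,\qquad \varphi(\gamma)=\E\log\int e^{zb-\gamma b^2/2}\,\pi(db).
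\]
Then $\partial_z\sF=\sV$, $\varphi'=\psi/2$ and $\psi'=\E\sV^2$ \cite{GWSV}. State evolution is the map $q\mapsto\psi(\beta^2q)$ on $[0,\infty)$. A fixed point is \emph{stable} if $\beta^2\psi'(\beta^2q)<1$. We call $\beta$ \emph{critical} if some fixed point has $\beta^2\psi'(\beta^2q)=1$. Critical values form a null set, by Sard's theorem applied to $\gamma/\psi(\gamma)$.

\begin{assumption}\label{ass:U}
$\beta$ is not critical, and state evolution has exactly one stable fixed point $q_*$.
\end{assumption}

\subsection{Contributions}

\paragraph{Sampling for general channels.} Under Assumptions \ref{ass:noise} and \ref{ass:U}, and for every $D$, we sample from $\mu_X$ in polynomial time with expected total variation error at most $n^{-D}$ (Theorem \ref{thm:main}). Assumption \ref{ass:U} holds for every prior when $\beta\ge\sqrt5$. It also holds at every non-critical $\beta>\beta_{\rm alg}(\pi)$.

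\paragraph{Relaxation along the path.} Near the line \eqref{eq:line}, autocorrelations of functions of two spins fall below any inverse power of $n$ in polynomial time (Theorem \ref{thm:relax}).

\paragraph{A converse.} Suppose that the largest fixed point is not the Bayes-optimal one. Then, for every channel in our class, the posterior splits into separated clusters of exponentially small mass (Theorem \ref{thm:shatter}). This excludes samplers that are Lipschitz functions of a Gaussian seed.

\begin{remark}[What is not proved]
The exponent of our running time depends on $\pi$, $\beta$, $D$ and the channel, whereas \cite{MW} obtain their Wasserstein guarantee in time $O(n^2)$. We do not treat critical $\beta$, nor the continuous priors and the regression model of \cite{MW}. The converse does not exclude all polynomial-time algorithms.
\end{remark}

\subsection{Notations}

We write $|\cdot|$ for Euclidean norms, including those of tensors, and $R(\sigma,\sigma')=\ip\sigma{\sigma'}/n$. Constants $c,C>0$ do not depend on $n$, which is always large. A quantity is \emph{negligible} if it is $O(n^{-D})$ for every $D$, and an event is negligible if its probability is. Running times count real arithmetic operations, evaluations of $\lambda$, $S$ and elementary functions, and draws of uniform or Gaussian variables.

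\section{Further related work}

The sampler of \cite{MW} builds on algorithmic stochastic localization \cite{AMS}. For Gaussian noise and the uniform prior on $\{\pm1\}$, Li \cite{Li} samples with vanishing total variation error for every $\beta>1$. Paliy and Sohn \cite{PS} do so with $O(n\log n)$ Glauber updates for large $\beta$. For the Sherrington--Kirkpatrick model at $\beta<1$, total variation samplers are given in \cite{LSS,DHMR}, and a spectral gap is reported in \cite{OAI}. The analyses of simulated annealing in \cite{HMRW,DHMR} rest on covariance bounds along the diffusion path.

Ghio, Dandi, Krzakala and Zdeborov\'a \cite{GDKZ} observed that this path crosses a phase transition for sparse priors. They predicted that Monte Carlo methods work up to the dynamical threshold, where a second stable fixed point appears. That estimation depends on the channel only through its Fisher information was predicted in \cite{LKZ} and proved for the mutual information in \cite{KXZ}. Such results control free energies up to $o(n)$, which is too coarse to transfer a total variation guarantee between channels.

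Several of our tools are borrowed. The annealing step is a form of Neal's linked importance sampling \cite{Neal}, and the resampling bound is in the spirit of \cite{CD}. Breaking the sign symmetry with $O(\log n)$ bits of information, at polynomial cost, appears in \cite{Li}. The constrained free energy bound follows \cite{AK}, and the gradient estimate is of Bakry--\'Emery type \cite{BE}. The contraction argument is a dynamical counterpart of the cavity computations in \cite{Tal,AKJ}. The converse uses conditioning on AMP iterates \cite{Bol}, replicated free energies \cite{Sub} and random ball carving \cite{CKR}. Shattering as an obstruction to sampling is developed in \cite{AMS2}.

\section{General sampling scheme}

For $H:\Sigma^n\to\mathbb R$, let $Z_H=\int e^H\,d\pi^{\otimes n}$ and $\mu_H=e^H\pi^{\otimes n}/Z_H$. Let $E_j$ be conditional expectation under $\mu_H$ given all spins but the $j$-th. Set $\cL=\sum_j(E_j-1)$ and $P_t=e^{t\cL}$. One Glauber step has kernel $1+\cL/n$. With $\bar g=g-\mu_H(g)$, define
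\[
\Var_{H,\tau}(g)=\mu_H\big(\bar g\,(1-\tau\cL)^{-1}\bar g\big).
\]
This measures the part of the variance of $g$ that survives for time $\tau$.

\begin{algo}[General sampling scheme]\label{alg:gen}
The input is an integer $\tau$ and a schedule $H_0,\dots,H_N$, where $H_0$ is a sum of single-site terms. Put $g_k=e^{H_{k+1}-H_k}$.
\begin{enumerate}
\item Draw $\sigma\sim\mu_{H_0}$.
\item For $k=0,\dots,N-1$: run $n\tau$ Glauber steps for $\mu_{H_k}$ from $\sigma$. Let $\omega_k$ be the average of $g_k$ over the $n\tau$ states visited. Replace $\sigma$ by one of these states, chosen with probability proportional to $g_k$.
\item Return $\sigma$ and $\omega=Z_{H_0}\prod_k\omega_k$.
\end{enumerate}
\end{algo}

A random pair $(\sigma,\omega)$ with $\omega\ge0$ is \emph{properly weighted} for $Z\mu$ if $\E[\omega h(\sigma)]=Z\mu(h)$ for all $h$.

\begin{theorem}\label{thm:gen}
{\rm(a)} The output of Algorithm \ref{alg:gen} is properly weighted for $Z_{H_N}\mu_{H_N}$. If moreover
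\begin{equation}\label{eq:A}
\Var_{H_k,\tau}(g_k)\le\eps^2\mu_{H_k}(g_k)^2\quad\text{for all }k<N,
\end{equation}
then $\E[\omega\one\{\omega>2Z_{H_N}\}]\le4N^2\eps Z_{H_N}$.

{\rm(b)} Let $(\sigma,\Omega)$ be properly weighted for $Z\mu$, with $\E[\Omega\one\{\Omega>bZ\}]\le\delta Z$. Take $N'$ independent copies and select one with probability proportional to its weight. The law of the selected configuration is within $\delta+b/N'$ of $\mu$ in total variation.
\end{theorem}

The proof is in Appendix \ref{app:gen}.

\section{Main results: Spiked matrix model}

\subsection{General setting}

An \emph{auxiliary model} is specified by a set of sites $\cV\subseteq\{1,\dots,n\}$, a number $s\in[0,\beta^2]$, and bounded strengths $t_i\ge0$. Its data $\cD$ consist of:
\begin{itemize}
\item the entries $X_{ij}$ of \eqref{eq:model} with $i,j\in\cV$, each retained independently with probability $s/\beta^2$;
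\item side information $z_i\sim\sN(t_i\theta_i,t_i)$, $i\in\cV$.
\end{itemize}
For an erased entry we set $\lambda=1$ and $S=0$. Let $H$ be the log-likelihood ratio, so that the posterior is $\mu=\mu_H$. Define
\[
\Psi(r)=\frac1{|\cV|}\sum_{i\in\cV}\psi(sr+t_i),\qquad \cF(r)=\frac1{|\cV|}\sum_{i\in\cV}\varphi(sr+t_i)-\frac{sr^2}4,\qquad r\ge0,
\]
so that $\cF'(r)=\frac s2(\Psi(r)-r)$. We always assume $|\cV|=n-O(\log^2n)$. Statements are about arbitrary sequences of models, and are therefore uniform in the model.

Under Assumption \ref{ass:U}, fix a small $\eps_0>0$. A model is \emph{admissible} if
\[
\max_i|t_i-(\beta^2-s)q_*|\le\eps_0+o(1).
\]
When $q_*=0$ we require $t_i=0$ for all $i$.

\begin{theorem}\label{thm:relax}
Let Assumptions \ref{ass:noise} and \ref{ass:U} hold. For every $D$ there are integers $C_0,C_1$ with the following property. Consider an admissible model, with $\min_it_i\ge C_0\log n/n$ if $q_*>0$. With probability at least $1-n^{-D}$, every function $g$ of at most two spins satisfies
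\[
\Var_{H,\tau}(g)\le n^{-D}\|g\|_\infty^2,\qquad\tau=n^{C_1}.
\]
\end{theorem}

We prove this theorem in Appendix \ref{app:relax}.

\subsection{Sampling algorithm and guarantees}

The algorithm has integer parameters $(L,k_{\rm AMP},C_0,\tau,N')$. Set
\[
\Delta=\beta^2/L,\qquad s_l=\beta^2-l\Delta,\qquad t_\circ=C_0\log n/n,\qquad \cC=\{j/n:\ j\in\mathbb Z,\ |j|\le Mn+1\}.
\]
Each pair $ij$ receives an independent label, uniform on $[0,\beta^2]$. Let $A(s)$ be the symmetric matrix with entries $\beta S(X_{ij})/\sqrt n$ on the pairs with label at most $s$, and zero elsewhere. Given side information $z$ of strength $t$, Bayes AMP starts from $m^{-1}=m^0=0$, $q_0=0$ and iterates
\begin{equation}\label{eq:amp}
m^{k+1}=\sF\big(z+A(s)m^k-s(1-q_k)m^{k-1};\ sq_k+t\big),\qquad q_{k+1}=\psi(sq_k+t).
\end{equation}

\begin{algo}[Posterior sampling under the spiked matrix model]\label{alg:main}
Perform $N'$ independent runs of the following steps. Return the $\sigma$ of one run, chosen with probability proportional to its weight $\Omega$ (any run, if all weights vanish).
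\begin{enumerate}
\item Draw the labels, a vector $y\sim\sN(0,I_n)$, and guesses $c_1,\dots,c_L$ uniformly from $\cC$. Set $z^0=0$ and $t^0=0$.
\item For $l=1,\dots,L$, compute a vector $\hat u$ as follows.
\begin{itemize}
\item If $l\ge2$, run \eqref{eq:amp} for $k_{\rm AMP}$ steps with $(s,z,t)=(s_l,z^{l-1},t^{l-1})$.
\item If $l=1$ and $\E\Theta\ne0$, take the all-ones vector.
\item If $l=1$ and $\E\Theta=0$, take a top eigenvector of $A(s_1)$ of norm $\sqrt n$, and clip its entries at a large constant.
\end{itemize}
Let $u^l=\sqrt n\,\hat u/|\hat u|$. If this is undefined, or $\|u^l\|_\infty$ exceeds a large constant, use the all-ones vector instead. With a fresh $g^l\sim\sN(0,I_n)$, set
\[
Y^l=\frac{(A(s_{l-1})-A(s_l))u^l}{\sqrt\Delta}+\sqrt\Delta\,g^l,\qquad z^l=z^{l-1}+\frac{\sqrt\Delta\,c_l}{1+\Delta}Y^l,\qquad t^l=t^{l-1}+\frac{\Delta c_l^2}{1+\Delta}.
\]
\item Let $H_0$ be the log-likelihood ratio of the model with no entries and with side information $z^L+\sqrt{t_\circ}\,y$ of strength $t^L+t_\circ$. For $l=L,\dots,1$, replace $(z_i^l,t^l)$ by $(z_i^{l-1},t^{l-1})$ one site at a time, then insert the entries with labels in $(s_l,s_{l-1}]$ in increasing order of label. Run Algorithm \ref{alg:gen} on this schedule to obtain $(\sigma,\omega)$.
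\item Set $\Omega=\omega\,|\cC|^L\,\one\{nc_l=\lfloor\ip\sigma{u^l}\rfloor\text{ for all }l\}$.
\end{enumerate}
If $q_*=0$, omit the guesses and all side information, and set $\Omega=\omega$.
\end{algo}

Let $\mu_X^{\rm alg}$ be the law of the output given $X$.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:noise} and \ref{ass:U} hold. For every $D$ there are constants $L,k_{\rm AMP},C_0$, and polynomials $\tau,N'$ in $n$, such that for all large $n$
\[
\E\big\|\mu_X^{\rm alg}-\mu_X\big\|_{\rm TV}\le n^{-D}.
\]
In particular, Algorithm \ref{alg:main} reaches this accuracy in polynomial time.
\end{theorem}

The proof is in Appendix \ref{app:main}. We show there that the conclusion persists if diagonal entries are also observed, as they are in \cite{MW}.

\begin{remark}[Large $\beta$]
Comparison with linear estimators gives $\psi(\gamma)\ge\gamma/(1+\gamma)$ and $\psi'(\gamma)\le3/\gamma^2$. Hence a positive fixed point has $\beta^2q\ge\beta^2-1$. For $\beta^2\ge5$ it is stable, because $3\beta^2/(\beta^2-1)^2<1$. So Assumption \ref{ass:U} holds for every prior in this range.
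\end{remark}

\begin{remark}[Comparison with diffusion sampling]
The threshold $\beta_{\rm alg}$ of \cite[Theorem 2]{MW} requires that, for every $t>0$, the first stationary point of a certain potential be its global minimum. The derivative of that potential is proportional to $t(\gamma)-t$, where $t(\gamma)=\gamma-\beta^2\psi(\gamma)$. The requirement fails if $t(\gamma_1)>\max(t(\gamma_2),0)$ for some $\gamma_1<\gamma_2$: take $t$ slightly below the maximum of $t(\cdot)$ on $[0,\gamma_2]$. This happens whenever there are two stable fixed points. Thus Theorem \ref{thm:main} covers all non-critical $\beta>\beta_{\rm alg}$.

It also covers cases where the requirement fails. Take a centered prior with $\beta_{\rm d}^{-2}:=\sup_\gamma\psi(\gamma)/\gamma>1$, such as a sufficiently sparse symmetric three-point prior. Assumption \ref{ass:U} holds for all $\beta<\beta_{\rm d}$. For $\beta$ close to $\beta_{\rm d}$, however, $t(\cdot)$ is positive and not monotone.
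\end{remark}

\subsection{Several stable fixed points}

Let $\beta$ be non-critical, and let $q_+$ be the largest fixed point, which is stable. Here $\cF(r)=\varphi(\beta^2r)-\beta^2r^2/4$.

\begin{theorem}\label{thm:shatter}
Let Assumption \ref{ass:noise} hold, and suppose $\cF(q_+)<\max\cF$. There is $c>0$ such that, with probability $1-o(1)$, there are sets $\mathcal S_1,\mathcal S_2,\ldots\subset\Sigma^n$ at mutual distance at least $c\sqrt n$ with
\[
\sup_l\mu_X(\mathcal S_l)\le e^{-cn},\qquad\sum_l\mu_X(\mathcal S_l)=1-o(1).
\]
On this event, $W_2(\nu,\mu_X)\ge c\sqrt n/4$ whenever $\nu$ is a mixture of $e^{o(n)}$ images of standard Gaussian measures under $o(\sqrt n)$-Lipschitz maps. The maps may depend arbitrarily on $X$.
\end{theorem}

The proof is in Appendix \ref{app:shatter}. For almost every $\beta$, the maximizer of $\cF$ is unique \cite{LM}. One case is then left: there are several stable fixed points and $q_+$ is the maximizer. By Lemma \ref{lem:FP}, posterior samples then have absolute overlap $q_+$ with $\theta$, while AMP stops at the smallest stable fixed point. A sampler would therefore improve on AMP, which is conjectured to be impossible in polynomial time (see \cite{MW}).

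\appendix

\section{Technical preliminaries}

Assumption \ref{ass:noise} gives $|S|\le B$ and $E_0S=0$. By interpolation, after decreasing $\alpha\le1$, the remainder $\rho(\cdot,w)=\lambda(\cdot,w)-1-wS$ is $O(|w|^{1+\alpha})$ in $L^{16}(P_0)$.

\subsection{The resolvent norm}

In an auxiliary model, let $\PP$ be the joint law of the data $\cD$ and a posterior sample $\sigma$. This is also the law of $(\cD,\theta)$. For $F(\sigma,\cD)$ with values in a Euclidean space, set
\[
\|F\|_\tau^2=\E\ip F{(1-\tau\cL)^{-1}F},\qquad[F]_\tau=\|F-\mu F\|_\tau,\qquad\cE(F)=\sum_j\E|(1-E_j)F|^2.
\]
Then
\begin{equation}\label{eq:var}
\|F\|_\tau^2=\min\Big\{\E|r|^2+\frac1\tau\sum_j\E|v_j|^2:\ F=r+\sum_jv_j,\ E_jv_j=0\Big\}.
\end{equation}
Indeed, $r=(1-\tau\cL)^{-1}F$ and $v_j=\tau(1-E_j)r$ give the value $\E|r|^2+\tau\cE(r)=\|F\|_\tau^2$. Pairing any other decomposition with this $r$ and using Cauchy--Schwarz gives the lower bound. The spectral theorem also yields, for every $T$,
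\begin{equation}\label{eq:PT}
\|F\|_\tau^2\le\E|P_TF|^2+(2T/\tau)\,\E|F|^2 .
\end{equation}

\subsection{Supporting lemmas}

For $a,b\in\Sigma$, let $J^{ab}$ be the symmetric matrix with off-diagonal entries $\log\lambda(X_{ij},\beta ab/\sqrt n)$ and zero diagonal. Call the data \emph{regular} if $\max_i|z_i|\le\log n$, and the matrices $J^{ab}$ and $A(s)$ have operator norm at most a large constant. Given $\theta$, their entries are independent, have mean $O(1/n)$, and are sub-exponential at scale $n^{-1/2}$. So irregularity is negligible; apply \cite{BvH} after truncating at $\log^2n/\sqrt n$.

Two points $(\sigma,\cD)$ and $(\sigma',\cD')$ \emph{agree outside} $\cI\subseteq\cV$ if they have the same $\sigma_i$, $z_i$ and $X_{ij}$ for all $i,j\notin\cI$.

\begin{lemma}\label{lem:blow}
Fix an event whose probability is bounded below. Off a negligible event, $(\sigma,\cD)$ is regular and agrees, outside at most $n^{0.6}$ sites, with a regular point of the fixed event.
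\end{lemma}
\begin{proof}
Generate $(\sigma,\cD)$ from independent blocks, the $i$-th containing $\sigma_i$, $z_i$ and the noise used for $(X_{ji})_{j<i}$. Changing the blocks in $\cI$ gives a point that agrees outside $\cI$. Apply McDiarmid's inequality to the Hamming distance from the regular part of the event.
\end{proof}

\begin{lemma}\label{lem:BE}
Fix $T$, and let the data be regular. Constants may depend on $T$.

{\rm(a)} If $g(\sigma)=\sum_jg_j(\sigma_j)$ with $\sum_j\|g_j\|_\infty^2\le1$, then $g(\sigma(T))-P_Tg(\sigma(0))$ has tails at most $Ce^{-cx}$, for every initial state $\sigma(0)$ of the dynamics.

{\rm(b)} If two regular points agree outside $\cI$, their values of the vector $P_T\sigma$ differ by at most $C\sqrt{|\cI|}$.
\end{lemma}
\begin{proof}
Let $h=P_tg$, and let $h_i^{ab}$ be the difference between the values of $h$ at $\sigma_i=a$ and at $\sigma_i=b$. Write $\Cov_j$ and $\mathrm{sd}_j$ for covariance and standard deviation under $E_j$, and $\kappa_{ij}=\max_{a,b}|J_{ij}^{ab}|$. Setting $\sigma_i$ to $a$ tilts the conditional probability of $\{\sigma_j=d\}$ by $\exp(J^{ad}_{ij}-J_{ij}^{\sigma_id})$. Expanding this tilt,
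\[
(\partial_t-\cL)h_i^{ab}=-h_i^{ab}+\sum_{j,d}(J_{ij}^{ad}-J_{ij}^{bd})\Cov_j(\one_{\sigma_j=d},h)+O\Big(\sum_j\kappa_{ij}^2\mathrm{sd}_j(h)+\sum_{j,a',b'}\kappa_{ij}\mathrm{sd}_j(h_i^{a'b'})\Big).
\]
Put $Q=\sum_{i,a,b}(h_i^{ab})^2$ and $Q'=\sum_{i,j,a,b}\mathrm{sd}_j(h_i^{ab})^2$. By regularity $\sum_j\kappa_{ij}^2\le C$, so $(\kappa_{ij}^2)$ also has bounded operator norm. We have $\sum_j\mathrm{sd}_j(h)^2\le Q$, and $\cL(u^2)\ge2u\cL u+\sum_j\mathrm{sd}_j(u)^2$ for every $u$. Hence
\[
(\partial_t-\cL)Q\le CQ+C\sqrt{QQ'}-Q'\le CQ.
\]
By the maximum principle, $Q\le C$ at all configurations for $t\le T$.

The martingale $P_{T-t}g(\sigma(t))$ therefore has bounded jumps and bounded predictable variation. Freedman's inequality gives (a).

For (b), take $g=\ip v\sigma/M$ with $|v|=1$. If two initial states differ at $k$ sites, one of these sites can be corrected at cost $C/\sqrt k$, because $Q\le C$. Changing the initial state thus costs $C\sqrt{|\cI|}$. Next, let $d_j$ be the total variation distance between the conditional laws of $\sigma_j$ under the two data sets. Use $d_j\le1$ for $j\in\cI$, and the operator norm bounds for $j\notin\cI$. This gives $\sum_jd_j^2\le C|\cI|$, so $|(\cL-\cL')h|\le C\sqrt{|\cI|}$. Conclude by Duhamel's formula.
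\end{proof}

\subsection{Two quoted results}\label{sec:quoted}

Given $\theta$, the entries of $A(s)$ have mean $s\theta_i\theta_j/n+O(n^{-3/2})$ and variance $s/n+O(n^{-3/2})$. So, up to $o(1)$ in operator norm, $A(s)=\frac sn\theta\theta^{\sf T}+\sqrt s\,W$. The matrix $\sqrt nW$ has independent, centered, uniformly sub-exponential entries of unit variance. We use two facts about such matrices.
\begin{itemize}
\item[(Q1)] For fixed $k$, both $|m^k|^2/n$ and $\ip{m^k}\theta/n$ converge in probability to $q_k$ in \eqref{eq:amp}. This is state evolution, in the universal form of \cite{WZF}, with the spike treated as in \cite{DAM}.
\item[(Q2)] If $s>1$, then off a negligible event $\|W\|_\op\le2+o(1)$ and $\lambda_{\max}(A(s))=s+1+o(1)$ \cite{KY}.
\end{itemize}

\section{Proofs for the general sampling scheme}\label{app:gen}

(a) Suppose step $k$ starts from $\mu_{H_k}$. By stationarity, its output $\sigma'$ satisfies $\E[\omega_kh(\sigma')]=\mu_{H_k}(g_kh)$. Proper weighting follows by induction.

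Let $x_k=\omega_k/\mu_{H_k}(g_k)$. The spectrum of $1+\cL/n$ lies in $[0,1]$, and for $0\le u\le n$
\[
\frac2{n\tau}\sum_{j<n\tau}(1-u/n)^j\le\frac4{1+\tau u}.
\]
So from a stationary start, \eqref{eq:A} gives $\E|x_k-1|\le2\eps$. The law of $\sigma'$ is then within $2\eps$ of $\mu_{H_{k+1}}$. In the actual run, the input of step $k$ is thus within $2k\eps$ of $\mu_{H_k}$. For $x=\prod_kx_k=\omega/Z_{H_N}$ we obtain
\[
\E(1-x)_+\le\sum_k\E(1-x_k)_+\le2N^2\eps.
\]
Since $\E x=1$, we have $\E[x\one_{x>2}]\le2\E(x-1)_+=2\E(1-x)_+$.

(b) By Jensen's inequality, the selected configuration lies in a set $\mathcal S$ with probability at least
\[
N'\,\E\frac{\Omega\,\one_{\mathcal S}(\sigma)}{\Omega+(N'-1)Z}\ge\frac{N'}{N'+b}\big(\mu(\mathcal S)-\delta\big).\qquad\qed
\]

\section{Proof of Theorem \ref{thm:relax}}\label{app:relax}

We first show that overlaps concentrate, and that the dynamics decorrelates macroscopically in constant time. We then show that multiplying $\tau$ by a constant shrinks the resolvent norms of low-degree polynomials by a constant factor.

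If $\eps_0$ is small, there is $\eta>0$ such that every admissible model has a fixed point $q=\Psi(q)$ with
\begin{equation}\label{eq:adm}
\begin{gathered}
|q-q_*|\le C\max_i|t_i-(\beta^2-s)q_*|,\qquad s\psi'(sq+t_i)\le1-\eta,\\
\Psi(r)-q\le(1-\eta)(r-q)\ \ (r\ge q),\qquad\Psi(r)-r\ge\eta\,r(q-r)\ \ (r\le q).
\end{gathered}
\end{equation}
On the line \eqref{eq:line} this follows from Assumption \ref{ass:U}, since $\Psi(r)$ lies between $\psi(\beta^2r)$ and $q_*$. Moving off the line is a $C^1$-small perturbation. Only the neighborhood of $r=0$ needs care, when $\E\Theta=0<q_*$. In that case $\beta>1$. Either $s\ge(1+\beta^2)/2$ and $\Psi(r)\ge sr/(1+sr)$, or the $t_i$ are bounded below.

\subsection{Static estimates}

\begin{lemma}\label{lem:FP}
In any auxiliary model, off a negligible event, $\frac1n\log Z_H\ge\max\cF-n^{-c}$, and for all $r\in[-M^2,M^2]\cap\mathbb Z/n$,
\[
\frac1n\log\Big(Z_H\,\mu\big(|R(\cdot,\theta)-r|\le\tfrac1n\big)\Big)\le\cF(|r|)-c\big(|r-\Psi(0)|-Cs\big)_+^2+n^{-c}.
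\]
In an admissible model, the overlap of two posterior samples satisfies $\big||R|-q\big|\le n^{-c}$ off a negligible event.
\end{lemma}
\begin{proof}
Write $R=R(\sigma,\theta)$. Let $Z_r$ be the partition function of $H-\frac n2(1+s)(R-r)^2$. Between regular points that agree outside $\cI$, this function and $H$ change by at most $C\sqrt{n|\cI|}+C|\cI|\log n$. By Lemma \ref{lem:blow}, it suffices to bound $\E\log Z_r$ from above and $\E\log Z_H$ from below.

Given $\theta$, the array $(J_{ij}^{ab})_{a,b}$ has means $\frac sn(ab\,\theta_i\theta_j-a^2b^2/2)$ and second moments $\frac snaba'b'$, up to $O(n^{-1-\alpha/2})$. Its third absolute moments are $O(n^{-3/2})$. A log-partition function has three bounded derivatives in this array. Lindeberg replacement therefore reduces the problem to the Gaussian channel, with error $O(n^{1-\alpha/2})$.

Let $W$ be a GOE matrix with off-diagonal variance $1/n$, and $g$ a standard Gaussian vector. For $u\in[0,1]$, add to the side information terms the Hamiltonian
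\[
\frac{\sqrt{us}}2\ip\sigma{W\sigma}+\frac{usn}2R^2-\frac{us}{4n}|\sigma|^4+\sqrt{(1-u)s|r|}\,\ip g\sigma+(1-u)s\Big(nrR-\frac{|r||\sigma|^2}2\Big).
\]
Let $R'$ be the overlap of two Gibbs samples. By Gaussian integration by parts, the derivative of the expected free energy per site is the Gibbs expectation of
\[
\tfrac s2(R-r)^2-\tfrac s4(R'-|r|)^2-\tfrac s4r^2.
\]
For $r\ge0$ the Gibbs measure is a posterior, so $R$ and $R'$ have the same law. The derivative is then at least $-sr^2/4$, which gives the lower bound.

For the upper bound, subtract $\frac n2(1+us)(R-r)^2$ from the Hamiltonian. The derivative becomes at most $-sr^2/4$. At $u=0$, apart from the term $-\frac n2(R-r)^2$, site $i$ has field $\sqrt{\gamma_i}\,g_i'+b_i\theta_i$, where $g_i'$ is standard normal, $\gamma_i=s|r|+t_i$ and $b_i=sr+t_i\in[-\gamma_i,\gamma_i]$. Its expected free energy is convex in $b_i$. It equals $\varphi(\gamma_i)$ at $b_i=\gamma_i$. At $b_i=-\gamma_i$ it is smaller, by the relative entropy between the laws of $z$ and $-z$. So it is at most $\varphi(\gamma_i)$. Under this product measure, the mean of $R$ is $\Psi(0)+O(s+n^{-1/3})$ off a negligible event. Hoeffding's inequality gives the additional negative term.

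In an admissible model, put $x=\big||r|-q\big|$. By \eqref{eq:adm}, $\cF(q)-\cF(|r|)\ge csx^2$, and $|\Psi(0)-q|\le Cs$. The last claim follows from $sx^2+(x-Cs)_+^2\ge cx^3$.
\end{proof}

\subsection{The cavity expansion}

Let $e_b$, $b\in\Sigma$, be the standard basis of $\mathbb R^\Sigma$, and let $m=\mu(\sigma)$. Define
\[
f(b)=(b,\,n^{-\alpha/4}e_b),\qquad\phi=\frac1{\sqrt n}\big(f(\sigma_j)-\mu f(\sigma_j)\big)_{j\in\cV},\qquad\bar m=\frac1{\sqrt n}(m_j,0)_{j\in\cV}.
\]
Thus $|\phi|\le C$. The small second component of $f$ will carry the part of the channel that is nonlinear in $w$.

Fix $i\in\cV$. Write $a=\sigma_i$, $x=(z_i,(X_{ij})_j)$ and $S_j=S(X_{ij})$. A superscript or subscript $0$ refers to the model on $\cV\setminus\{i\}$, which is again admissible. We have exactly
\[
\lambda(X_{ij},\beta ab/\sqrt n)=1+\frac{\ip{\xi_j}{f(b)}}{\sqrt n},\qquad\xi_j=\Big(\beta aS_j,\ n^{1/2+\alpha/4}\big(\rho(X_{ij},\beta ab/\sqrt n)\big)_{b\in\Sigma}\Big).
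\]
Let $\bar\lambda_j=1+\ip{\xi_j}{\mu^0f(\sigma_j)}/\sqrt n$. Define a law $\QQ$ in the same way as $\PP$, except that the $X_{ij}$ are drawn with likelihood ratios $\bar\lambda_j$. Under $\QQ$, the pair $(a,x)$ is independent of $\sigma^0$ given $\cD^0$. With $\zeta_j=\xi_j/\bar\lambda_j$,
\[
\frac{d\PP}{d\QQ}=\Lambda=\prod_{j\ne i}\big(1+\ip{\zeta_j}{\phi_j^0}\big)=\sum_{l\ge0}I_l\big((\phi^0)^{\otimes l}\big).
\]
Here $I_l(v)=\frac1{l!}\sum\ip{\zeta_{j_1}\otimes\dots\otimes\zeta_{j_l}}{v_{j_1\dots j_l}}$, the sum being over distinct indices. It acts on the first $l$ factors of a longer tensor.

Let $\|\cdot\|_p$ be the $L^p(\QQ)$ norm in $(a,x)$ at fixed $(\sigma^0,\cD^0)$. Given $a$, the $\zeta_j$ are independent and centered, and $\|\zeta_j-(\beta aS_j,0)\|_8=o(1)$. Each factor of $\Lambda$ has mean one and logarithm $O(B/\sqrt n)$. Therefore
\begin{equation}\label{eq:hyper}
\|\Lambda^{\pm1}\|_8\le C,\qquad\|I_lv\|_8\le C^l|v|/\sqrt{l!}.
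\end{equation}
The second bound follows by iterating Burkholder's inequality $\|\sum_jd_j\|_8^2\le C\sum_j\|d_j\|_8^2$ for Euclidean-valued martingale differences.

Write $\hat E$ for the $\QQ$-conditional expectation over $a$ given $(\sigma^0,\cD)$. If $E_j^0v=0$ for some $j\neq i$, then $E_j(v/\Lambda)=0$. Likewise $\hat Ev=0$ implies $E_i(v/\Lambda)=0$. Moreover
\begin{equation}\label{eq:cost}
\E|v/\Lambda|^2=\E_\QQ\big[|v|^2/\Lambda\big]\le C\,\E\|v\|_4^2.
\end{equation}
Hence decompositions as in \eqref{eq:var} can be carried from the cavity model to the full one.

We also use local asymptotic normality. Suppose the $X_{ij}$ are drawn with likelihood ratios $1+\ip{\xi_j}{\bar f_j}/\sqrt n$. Here $\bar f_j$ lies in the convex hull of $f(\Sigma)$ and has first coordinate $v_j$. Put
\begin{equation}\label{eq:LAN}
h=z_i+\frac\beta{\sqrt n}\sum_jS_jv_j,\qquad\gamma=t_i+\frac{s|v|^2}n.
\end{equation}
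A second order expansion shows that the log-likelihood of $a=b$ is $bh-b^2\gamma/2+o_P(1)$. By Lindeberg's theorem, $h$ is asymptotically $\sN(\gamma a,\gamma)$. Both statements are uniform in $(\bar f_j)$.

\subsection{Decorrelation in constant time}

\begin{lemma}\label{lem:macro}
For every $\delta>0$ there is $T$ such that, in every admissible model, $|P_T\sigma|^2/n\le q+\delta$ off a negligible event.
\end{lemma}
\begin{proof}
Let $\epsilon(T)$ be the supremum, over admissible sequences, of $\limsup_n(\E|P_T\sigma|^2/n-q)_+$. It is non-increasing in $T$. Markov's inequality and Lemmas \ref{lem:blow} and \ref{lem:BE}(b) give, for each $\delta>0$,
\begin{equation}\label{eq:conc}
|P_T\sigma|^2/n\le q+\epsilon(T)+\delta\quad\text{off a negligible event.}
\end{equation}
It remains to prove that $\epsilon(\infty)=0$.

Fix $i$ and constants $T,T'\ge1$. Let $g=P_{T'}a$ and $G=2ag-g^2$. Then $\E g^2\le\E G$, and $\cE(g)\le C/T'$. Write
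\begin{equation}\label{eq:uj}
\Lambda-P_T^0\Lambda=\sum_{j\ne i}u_j,\qquad u_j=(1-E_j^0)\int_0^TP_t^0\Lambda\,dt.
\end{equation}
The spectral bound $\cE(\int_0^TP_tF\,dt)\le T\,\E|F|^2$, applied to each $(\phi^0)^{\otimes l}$, and \eqref{eq:hyper} give $\sum_j\E\|u_j\|_4^2\le CT$. So by \eqref{eq:cost},
\[
\big|\E G-\E_\QQ[G\,P_T^0\Lambda]\big|=\Big|\sum_{j\ne i}\E\big[(u_j/\Lambda)(1-E_j)G\big]\Big|\le C\sqrt{T/T'}.
\]

Lemma \ref{lem:BE}(a) implies $|P_T^0(\phi^0)^{\otimes l}-(P_T^0\phi^0)^{\otimes l}|=o(1)$ for each $l$, on regular data. We may thus replace $P_T^0\Lambda$ by $\tilde\Lambda=\prod_j(1+\ip{\zeta_j}{P_T^0\phi_j^0})$. Since $\E_\QQ[\tilde\Lambda^2/\Lambda]\le C$, replacing $g$ by $E_ig$ in $G$ costs at most $C/\sqrt{T'}$.

Now $E_ig$ is an estimator of $a$ in the experiment \eqref{eq:LAN}, with $v=P_T^0\sigma^0$. It cannot do better than the posterior mean. Hence
\[
\E(P_{T'}\sigma_i)^2\le\E\,\psi\big(t_i+s|P_T^0\sigma^0|^2/n\big)+C\sqrt{T/T'}+o(1).
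\]
Average over $i$, and use \eqref{eq:conc} in the cavity models together with \eqref{eq:adm}. This gives $\epsilon(T')\le(1-\eta)\epsilon(T)+C\sqrt{T/T'}$. Let $T'\to\infty$, then $T\to\infty$.
\end{proof}

\begin{lemma}\label{lem:sign}
Given $\delta>0$ and $D'$, there are $T$ and $C_0$ such that the following hold with probability $1-n^{-D'}$ in the models of Theorem \ref{thm:relax}.

{\rm(a)} For independent posterior samples $\sigma,\sigma'$, the quantities $R(\sigma,m)-q$, $R(m,m)-q$ and $\ip\phi{\phi'}$ are $O(n^{-c})$.

{\rm(b)} For two independent runs of length $T$ from the same posterior sample, $|\ip{\phi(T)}{\phi'(T)}|\le\delta^2$.
\end{lemma}
\begin{proof}
We claim that $R(\sigma,\sigma')=q+O(n^{-c})$, except with probability an arbitrarily large inverse power of $n$. If $q_*=0$, this is Lemma \ref{lem:FP}. If $q_*>0$, we must exclude the value $-q$.

Split off from the side information an observation $y\sim\sN(\sqrt{t_\circ}\,\theta,I)$ with $t_\circ=C_0\log n/n$. Let $\mu'$ be the posterior without $y$. Realize three independent samples of $\mu'$ as time-$T$ states of stationary trajectories. Let $\sqrt n\,v^1,\sqrt n\,v^2,\sqrt n\,v^3$ be their conditional means given the initial states. By Lemmas \ref{lem:BE}(a), \ref{lem:FP} and \ref{lem:macro}, off a negligible event their overlaps are $\ip{v^k}{v^l}+o(1)=\pm q+o(1)$, while $|v^k|^2\le q+\delta_1$ for a small $\delta_1$. So $v^k=\pm v^l+O(\sqrt{\delta_1})$, and the product of the three overlaps is positive.

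Now take $\sigma,\sigma'\sim\mu$ and $\vartheta\sim\mu'$, independently given the data. Let $\ell_y$ be the likelihood ratio of $y$. After averaging over $y$, the law of this triple has density at most
\[
\E_{y\sim\sN(0,I)}\big[\ell_y(\sigma)\ell_y(\sigma')\mu'(1/\ell_y)\big]\le e^{Cnt_\circ}
\]
with respect to $\mu'^{\otimes3}$. This is polynomial in $n$, so the product of overlaps is still positive off a negligible event. Each of $\sigma,\sigma'$ may play the role of $\theta$. By a Gaussian tail bound, $R(\sigma,\vartheta)$ and $R(\sigma',\vartheta)$ both have the sign of $\ip y\vartheta$, except with probability $n^{-cC_0}$. Then $R(\sigma,\sigma')>0$, which proves the claim.

Taking conditional expectations and using Markov's inequality gives (a). It also gives $R(P_T\sigma,m)=q+o(1)$. With Lemma \ref{lem:macro}, this makes $|P_T\phi|^2\le\delta^2/2$ for large $T$. Lemma \ref{lem:BE}(a) then gives (b).
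\end{proof}

\subsection{Comparison of resolvent norms}

Let $\Gamma\ge2$ be a large constant, and take $T$ from Lemma \ref{lem:sign} with $\delta=1/\Gamma$. In the next two lemmas, $C$ does not depend on $\Gamma$, $T$ or $D'$. For a random linear map $b=b(a,x,\cD^0)$, let $\|b\|$ be the supremum of $\|bv\|_8$ over unit vectors $v$ and over $\cD^0$.

\begin{lemma}\label{lem:comp}
Let $G=G(\sigma^0,\cD^0)$, $\tau\ge n^2$ and $r=(1-\tau\cL^0)^{-1}G$. Then $\|bG/\Lambda\|_\tau\le C\|b\|\,\|G\|_{0,\tau}$. If $\|b\|\le C$, then
\[
\|bG/\Lambda\|_{\Gamma\tau}^2\le\E_\QQ|br|^2+C\Gamma^{-1/2}\|G\|_{0,\tau}^2+Cn^{-D'/2}\sup|G|^2.
\]
\end{lemma}
\begin{proof}
Apply $b/\Lambda$ to the optimal decomposition $G=r+\sum_jv_j$ and use \eqref{eq:cost}. This gives the first bound. At time $\Gamma\tau$, the terms $bv_j/\Lambda$ contribute at most $C\Gamma^{-1/2}\|G\|_{0,\tau}$ to the norm. For the remaining term, use \eqref{eq:uj} to write
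\[
\frac{br}\Lambda=br+\frac{(1-P_T^0\Lambda)\,br}\Lambda-\sum_j\frac{u_j\,bE_j^0r}\Lambda-\sum_j\frac{u_j\,b(1-E_j^0)r}\Lambda.
\]
We have $\|u_j\|_8\le CT$ and $\E|r|^2+\tau\cE^0(r)=\|G\|_{0,\tau}^2$. The $j$-th term of the first sum is annihilated by $E_j$, so \eqref{eq:var} applies to that sum. Bound the second sum in $L^2$ by Cauchy--Schwarz. Each sum has squared norm at most $CnT^2\tau^{-1}\|G\|_{0,\tau}^2=o(\|G\|_{0,\tau}^2)$.

Let $p(\sigma^0,\cD^0)$ be the conditional probability that Lemma \ref{lem:sign}(b) fails, so $\E p\le n^{-D'}$. Then $|P_T^0(\phi^0)^{\otimes l}|^2\le\delta^{2l}+C^lp$. By \eqref{eq:hyper},
\begin{equation}\label{eq:near1}
\|P_T^0\Lambda-1\|_8\le C(\delta+\sqrt p).
\end{equation}
Since $|r|\le\sup|G|$, the second term has $L^2$ norm at most $C\delta\|G\|_{0,\tau}+Cn^{-D'/2}\sup|G|$.

Finally, $\E|br|^2=\E_\QQ[\Lambda|br|^2]$. Along a stationary cavity trajectory, $\E|r(T)-r(0)|^2\le2T\cE^0(r)$. By reversibility, replacing $\Lambda$ by $P_T^0\Lambda$ therefore costs at most $C\sqrt{T/\tau}\,\|G\|_{0,\tau}^2$. A second use of \eqref{eq:near1} concludes the proof.
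\end{proof}

\subsection{The contraction}

Let $K=\lceil D''\log_2n\rceil$ for a constant $D''$. Define
\[
\Phi=\bigoplus_{k=0}^{K-1}\Gamma^{k/2}\phi^{\otimes k},\qquad\cA(\tau)=[\phi\otimes\Phi]_\tau^2,\qquad\cB(\tau)=[\ip{\bar m}\phi\,\Phi]_\tau^2\le C\cA(\tau).
\]
Note that $\sup|\Phi|^2\le(C\Gamma)^K$ is polynomial in $n$. We take $\tau_0$ and $n^{D'}$ to be sufficiently large powers of $n(C\Gamma)^K$.

\begin{lemma}\label{lem:contr}
Let $\kappa\in(0,1)$ and $\tau\ge\tau_0$. Let $\cA^0,\cB^0$ be the maxima of $\cA(\tau),\cB(\tau)$ over the models with one site removed. Then
\begin{align}
\cA(\Gamma\tau)&\le(1-\eta+C\Gamma^{-1/2})\cA^0+C\cB^0+C2^{-K},\label{eq:c1}\\
\cB(\Gamma\tau)&\le C(\kappa^2+\Gamma^{-1/2})\cA^0+(1-2\kappa\eta)\cB^0+C2^{-K}.\label{eq:c2}
\end{align}
If $q_*=0$, we claim only \eqref{eq:c1}, without the term $C\cB^0$.
\end{lemma}
\begin{proof}
\emph{Step 1: one site at a time.} For a site $i$, consider $F=\chi\otimes\Phi+\varkappa\ip{\bar m}\phi\Phi$ in two cases:
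\[
\text{(I)}\quad\chi=f(a)-\mu f(a),\ \ \varkappa=0;\qquad\qquad\text{(II)}\quad\chi=\kappa m_i(a-m_i),\ \ \varkappa=1-\kappa.
\]
In case (I), $\cA=\frac1n\sum_i[F]^2$. In case (II), the average of $F$ over $i\in\cV$ is $\ip{\bar m}\phi\Phi$ times a factor at least one, so $\cB\le\max_i[F]^2$. It suffices to bound $[F]_{\Gamma\tau}^2$ uniformly in $i$.

\emph{Step 2: passing to cavity variables.} Apply Lemma \ref{lem:sign}(a) to both models. The restriction of a posterior sample is a cavity posterior sample. So we may take the conditional expectation of $R(\sigma^0,m^0)$ given $\cD$. We obtain an event $\cG$, depending only on $\cD$ and of probability $1-Cn^{-D'/2}$, on which:
\begin{itemize}
\item $R(m,m)$, $R(m,m^0)$ and $R(m^0,m^0)$ equal $q+O(n^{-c})$;
\item in both models, $\ip\phi{\phi'}=O(n^{-c})$ with posterior probability $1-n^{-D'/2}$.
\end{itemize}
The complement of $\cG$ contributes at most $2^{-K}$ to $[F]^2_{\Gamma\tau}$.

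On $\cG$, the first property gives $\phi=\phi^0+d$, where $d=d(a,\cD)$ and $|d|+|\bar m-\bar m^0|=O(n^{-c})$. Expanding tensor powers gives $\Phi=U\Phi^0$, with
\[
\|U-I\|_\op\le(1+\sqrt\Gamma|d|)^K-1=o(1).
\]
The second property gives $|\mu F|=o(1)$, as one sees by writing $|\mu F|^2$ with two replicas and using $\mu\chi=0$. The constant $1$ is a coordinate of $\Phi^0$. So
\[
(F-\mu F)\one_\cG=b_0\Phi^0+b_1(\phi^0\otimes\Phi^0),
\]
where $b_0,b_1$ vanish off $\cG$. On $\cG$ they are within $o(1)$ of $\chi\otimes I$ and $\varkappa\ip{\bar m^0}\cdot\otimes I$ in operator norm.

Multiply by $\Lambda$ and apply $\hat E$. The part removed by $\hat E$ is a term $v_i$ in \eqref{eq:var}, of cost $C\sup|F|^2/\tau\le2^{-K}$. What remains has mean zero under $\mu^0$, since $F-\mu F$ is centered given $\cD$. It therefore equals
\[
\sum_{l\ge0}c_lG_l,\qquad c_l=\hat E[b_0I_l+b_1I_{l-1}],\qquad G_l=(1-\mu^0)\big((\phi^0)^{\otimes l}\otimes\Phi^0\big),
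\]
with $I_{-1}=0$. We must bound $\|\sum_lc_lG_l/\Lambda\|_{\Gamma\tau}$.

\emph{Step 3: the terms $l\ne1$.} By \eqref{eq:PT} and Lemma \ref{lem:sign}(b), for $k>K$,
\[
[(\phi^0)^{\otimes k}]_{0,\tau}^2\le\delta^{2k}+C^k(n^{-D'}+T/\tau)\le C^{k-K}(2\Gamma)^{-K}.
\]
Shifting the index in the definition of $\cA$ then gives $\|G_l\|_{0,\tau}^2\le\Gamma^{1-l}\cA^0+C^l2^{-K}$ for all $l\ge0$.

By \eqref{eq:hyper}, $\|c_l\|\le C^{l+1}/\sqrt{l!}$. Furthermore $\|c_0\|=o(1)$. Indeed, $\mu\chi=0$ means $\hat E[\chi\,\mu^0\Lambda]=0$, and the second property of $\cG$ and \eqref{eq:hyper} give $\|\mu^0\Lambda-1\|_8=o(1)$. By the first bound of Lemma \ref{lem:comp}, the terms $l\ne1$ have total norm at most $C(\cA^0/\Gamma)^{1/2}+C2^{-K/2}$. Apply the second bound to $l=1$. With $r=(1-\tau\cL^0)^{-1}G_1$,
\begin{equation}\label{eq:mainterm}
[F]_{\Gamma\tau}^2\le\E_\QQ|c_1r|^2+C\Gamma^{-1/2}\cA^0+C2^{-K}.
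\end{equation}
Let $r_\parallel=\ip{\bar m^0}r$, the contraction being on the first factor. Then $\E|r|^2\le\cA^0$ and $\E|r_\parallel|^2\le\cB^0$.

\emph{Step 4: the term $l=1$.} Fix $(\sigma^0,\cD^0)$, and suppose first that $q_*>0$. By \eqref{eq:LAN} with $v=m^0$, the law of $a$ under $\hat E$ or $\mu$ is the scalar posterior given $h$, at $\gamma=sq+t_i$, up to $o_P(1)$. Write $\sF,\sV$ for its mean and variance.

Let $\tilde x=\beta(S_j,0)_j-as\bar m^0$. Given $a$, it has independent coordinates and a mean of norm $o(1)$. Its covariance is $sI+o(1)$ on the first components. Also $\|I_1r-a\ip{\tilde x}r\|_4=o(|r|)$.

Let $r_\perp$ be the part of $r$ orthogonal to $\bar m^0$, and $x_\parallel=\ip{\tilde x}{\bar m^0}$. The variable $\ip{\tilde x}{r_\perp}$ does not involve $a$. Set $\sU=\E[(a-\sF)a\,x_\parallel\mid z_i,h]/q$, computed with the scalar posterior. Up to an error $o(|r|)$ in $L^2$, and the factor $\one_\cG$,
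\[
c_1r=\sV\ip{\tilde x}{r_\perp}+\sU r_\parallel\ \ \text{in case (I)},\qquad c_1r=\kappa\sF\sV\ip{\tilde x}{r_\perp}+(1-\kappa+\kappa\sF\sU)r_\parallel\ \ \text{in case (II)}.
\]

For any unit vector $v\perp\bar m^0$, the variable $\ip{\tilde x}v$ is asymptotically independent of $x_\parallel$ given $(a,z_i)$. To see this, note that the at most $n^{1/4}$ coordinates with $|v_j|>n^{-1/8}$ have a vanishing effect on $x_\parallel$, and apply Lindeberg's theorem to the others. Our moment bounds give uniform integrability. Summing over the remaining coordinates of $r$, we get, up to $o(|r|^2)$,
\begin{align*}
\|c_1r\|_2^2&\le s\,\E\sV^2\,|r|^2+C|r_\parallel|^2&&\text{in case (I)},\\
\|c_1r\|_2^2&\le C\kappa^2|r|^2+\E(1-\kappa+\kappa\sF\sU)^2\,|r_\parallel|^2&&\text{in case (II)}.
\end{align*}
The expectations are in the Gaussian limit, where $x_\parallel\sim\sN(0,sq)$. By \eqref{eq:adm}, $s\E\sV^2=s\psi'(\gamma)\le1-\eta$. Integration by parts in $x_\parallel$ gives
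\[
\E[\sF\sU]=s\,\E\big[\sV\,a(a-2\sF)\big]=s\,\E\big[\sV(\sV-\sF^2)\big]\le1-\eta.
\]
So $\E(1-\kappa+\kappa\sF\sU)^2\le1-2\kappa\eta+C\kappa^2$. Substituting in \eqref{eq:mainterm} proves \eqref{eq:c1} and \eqref{eq:c2}.

If $q_*=0$, then $|\bar m^0|=o(1)$. In case (I) the leading term is simply $\sV\ip{\tilde x}r$, and no $\cB^0$ appears.
\end{proof}

\subsection{Completing the proof}

Choose $\kappa$ small and then $\Gamma\ge\kappa^{-4}$. The coefficient matrix of \eqref{eq:c1}--\eqref{eq:c2} has diagonal entries at most $1-\eta/2$ and $1-2\kappa\eta$. The product of its off-diagonal entries is $O(\kappa^2)$. Its spectral radius is therefore less than one.

Start from $\cA(\tau_0)+\cB(\tau_0)\le(C\Gamma)^K$ and iterate $O(K)$ times. Only $O(\log n)$ sites are removed, so all models involved are admissible. We obtain
\[
\cA(\tau)=O(2^{-K})=O(n^{-D''})\qquad\text{at}\quad\tau=\Gamma^{O(K)}\tau_0=n^{O(1)}.
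\]
A function $g$ of two spins is a polynomial of degree two in $\phi$, with coefficients of norm at most $n^2\|g\|_\infty$. For $D''$ large, Markov's inequality gives Theorem \ref{thm:relax}. \qed

\section{Proofs for Algorithm \ref{alg:main}}\label{app:main}

\subsection{The new observations are nearly Gaussian}

For sequences of measures, write $P\preceq Q$ if for every $D$ there is $C$ such that $P(\mathcal S)\le n^CQ(\mathcal S)+n^{-D}$ for all events $\mathcal S$. This relation is transitive. It is preserved by Markov kernels and, when uniform, by sums of polynomially many terms.

Consider two Gaussian laws whose covariances have spectra bounded above and below. They satisfy $\preceq$ if their means differ by $O(1)$ and their covariances differ by $O(1)$ in Frobenius norm. Indeed, the log-likelihood ratio is then a quadratic polynomial with bounded $L^2$ norm, so it has exponential tails.

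\begin{lemma}\label{lem:clt}
For pairs $e=\{i,j\}$, let $\xi_e$ be independent, centered and uniformly sub-exponential. Let $a_e\in\mathbb R^n$ be supported on $e$, with $|a_e|\le C/\sqrt n$. Let $Y=\sum_e\xi_ea_e+g$, with $g\sim\sN(0,I)$ independent. Then ${\rm Law}(Y)\preceq\sN(0,\Cov Y)$.
\end{lemma}
\begin{proof}
The matrix $Q=\Cov Y$ has spectrum in $[1,C]$. Let $e^\ell$ be the density of $Y$ relative to $\sN(0,Q)$, and let $v_e=\E\xi_e^2$. Tweedie's formula gives
\[
Q\nabla\ell(Y)=\E[Y-Qg\mid Y]=\E\Big[\sum_ea_eT_e\,\Big|\,Y\Big],\qquad T_e=\E\big[\xi_e-v_e\ip{a_e}g\,\big|\,Y,(\xi_{e'})_{e'\ne e}\big].
\]
Put $x_e=\xi_e|a_e|^2+\ip{a_e}g$. The conditioning in $T_e$ tilts the law of $\xi_e$ by $\exp(\xi x_e-\xi^2|a_e|^2/2)$. For small $x_e$, the tilted mean is $v_ex_e+O(x_e^2+1/n)$. Thus, off a negligible event, $|T_e|\le C(1+g_i^2+g_j^2)/n$ for all $e$, and consequently $|\sum_ea_eT_e|\le C$. The fourth moment of this vector is polynomially bounded. So $\E[|\nabla\ell|^2;\ell>t]\le C\,\PP(\ell>t)+\eps_n$, with $\eps_n$ negligible.

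Apply the Gaussian logarithmic Sobolev inequality to $e^{\ell/2}\min\{(\ell-t)_+,1\}$, whose $L^2$ norm is at most one. For $t\ge0$ this gives
\[
t\,\PP(\ell>t+1)\le C\,\PP(\ell>t)+C\eps_n.
\]
Iterating from $t=2C$ shows that $\PP(\ell>C_D\log n)\le n^{-D}$ for a suitable $C_D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We treat $q_*>0$. When $q_*=0$ there are no guesses or side information, and Steps 2 and 3 are void.

\emph{Step 1: the tilted law.} The schedule ends at the posterior $\mu_{X,y}$ given $X$ and $y\sim\sN(\sqrt{t_\circ}\,\theta,I)$. Let $Z_{X,y}$ be its partition function. The vector $u^l$ depends only on the earlier guesses. So, for each $\sigma$, exactly one sequence of guesses passes the test in the last step of Algorithm \ref{alg:main}. By Theorem \ref{thm:gen}(a), and after integrating over $y$, the pair $(\sigma,\Omega)$ is properly weighted for $Z_X\mu_X$.

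Let $\PP^*$ be the joint law of $X$ and one run, tilted by $\Omega/Z_X$. Under $\PP^*$ we may identify $\sigma$ with $\theta$. Then $y\sim\sN(\sqrt{t_\circ}\,\theta,I)$ and $nc_l=\lfloor\ip\theta{u^l}\rfloor$. By Theorem \ref{thm:gen}(b), it suffices to find $C$ with
\begin{equation}\label{eq:goal}
\PP^*(\Omega>n^CZ_X)=O(n^{-D-1}).
\end{equation}

\emph{Step 2: domination by auxiliary models.} The \emph{state at stage $l$} consists of $\theta$, $y$, the labels and entries of the pairs with label at most $s_l$, and $(c_k,Y^k)_{k\le l}$. For $c\in\cC^l$, let $\PP_l^c$ be the following ideal law of the state. The guesses equal $c$. The variables $\theta$, $y$, labels and entries have their usual law. Given $\theta$, the $Y^k\sim\sN(\sqrt\Delta\,c_k\theta,(1+\Delta)I)$ are independent of each other and of the rest. Under $\PP_l^c$, the vector $z^l$ is side information of strength $t^l$.

Start from $\PP_{l-1}^c$ and perform stage $l$ as under $\PP^*$. Condition on the whole state except the entries of batch $l$. This fixes $u^l$, and these entries remain independent. Off a negligible event, the adjacency matrix of the batch is within $C\sqrt n$ of $(\Delta/\beta^2)\one\one^{\sf T}$ in operator norm.

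Now use $E_wS=w+O(w^2)$, $\Var_wS=1+O(|w|)$, $|u^l|^2=n$ and $\|u^l\|_\infty\le C$. The mean of $Y^l$ is within $O(1)$ of $\sqrt\Delta\,c_l\theta$. Its covariance is within $O(1)$ of $(1+\Delta)I$ in Frobenius norm. By Lemma \ref{lem:clt} and the Gaussian comparison, the law of the new state is $\preceq\sum_{c_l}\PP_l^{(c,c_l)}$. In this sum we may drop any set of values of $c_l$ that has negligible probability.

\emph{Step 3: the path stays near the line.} Let $q(s,t)$ be the fixed point in \eqref{eq:adm}. Call $c\in\cC^l$ \emph{good} if $|c_1|\ge c_*$ and $|c_k^2-q(s_k,t^{k-1})|\le\Delta$ for $2\le k\le l$, where $c_*>0$ is a small constant. For good $c$, the errors $e_k=|t^k-k\Delta q_*|$ satisfy
\[
e_1\le C\Delta,\qquad e_k\le(1+C\Delta)e_{k-1}+C\Delta^2.
\]
So $e_k\le C\Delta$, with $C$ independent of $L$. Fix $L$ so large that all models in the schedule are admissible, and that $s_1>1$ if $\E\Theta=0$.

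We check that guesses are good off a negligible event. For $l=1$ and $\E\Theta\ne0$, use Hoeffding's inequality. If $\E\Theta=0$, then (Q2) shows that the unit top eigenvector $v$ satisfies
\[
s_1\ip v\theta^2/n\ge(\sqrt{s_1}-1)^2-o(1).
\]
Clipping $\sqrt n\,v$ at level $b$ changes its inner product with $\theta$ by at most $Mn/b$. So $|c_1|\ge c_*$.

For $l\ge2$, work under $\PP_{l-1}^c$ with $c$ good. Then $t^{l-1}$ is bounded below. By \eqref{eq:adm}, the recursion in \eqref{eq:amp} converges to $q(s_l,t^{l-1})$, uniformly in $c$. For large $k_{\rm AMP}$, (Q1) gives the required accuracy, with room to spare, with probability $1-o(1)$. The denoisers are bounded and Lipschitz. So the AMP iterates differ by at most $C\sqrt{|\cI|}$ between regular points that agree outside $\cI$. Lemma \ref{lem:blow} then makes the failure probability negligible.

By induction, under $\PP^*$,
\begin{equation}\label{eq:dom}
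{\rm Law}(\text{state at stage }l)\ \preceq\sum_{c\ \rm good}\PP_l^c,\qquad0\le l\le L.
\end{equation}
The exponents here do not depend on $C_0$, because $y$ is not used to construct the path.

\emph{Step 4: annealing.} The schedule has $N=O(n^2)$ steps. With probability $1-O(n^{-D-1})$, a grid of mesh $n^{-D-5}$ separates the labels. Then each set of entries in the schedule consists of the labels at most $s$, for some $s$ among the grid points and the $s_l$.

While $Y^l$ is being removed, the Hamiltonian is a function of the state at stage $l$. While batch $l$ is being inserted, it is a function of the state at stage $l-1$. Under the corresponding ideal law, and for fixed $s$, it is the log-likelihood ratio of an admissible model with $t_i\ge t_\circ$. Each $g_k$ depends on at most two spins, and $\max g_k\le n\min g_k$ off a negligible event.

Fix $\eps=n^{-D-5}|\cC|^{-L}$. By Theorem \ref{thm:relax}, \eqref{eq:dom} and a union bound, we can choose $C_0$ and $\tau$ so that \eqref{eq:A} holds with $\PP^*$-probability $1-O(n^{-D-1})$. Apply Theorem \ref{thm:gen}(a) and sum over the $|\cC|^L$ sequences of guesses. This gives
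\[
\PP^*\big(\eqref{eq:A}\text{ holds and }\omega>2Z_{X,y}\big)\le4N^2\eps|\cC|^L=O(n^{-D-1}).
\]
Finally, $\E^*[Z_{X,y}/Z_X]\le e^{M^2nt_\circ}$ is polynomial in $n$. Markov's inequality proves \eqref{eq:goal}.

Suppose diagonal entries are also observed, through a channel satisfying Assumption \ref{ass:noise} and at parameters $O(n^{-1/2})$. Multiply $\Omega$ by their likelihood ratio $\ell(\sigma)$. The ratio $\Omega/Z_X$ changes by the factor $\ell(\theta)/\mu_X(\ell)$. Since $\E\,\ell(\theta)\le C$ and $\E[1/\mu_X(\ell)]=1$, the bound \eqref{eq:goal} still holds. \qed

\section{Proof of Theorem \ref{thm:shatter}}\label{app:shatter}

The hypothesis forces $q_+>0$. Choose $\delta>0$ so that $\cF$ is strictly increasing on $[q_+-5\delta,q_+]$. It is decreasing beyond $q_+$. By Lemma \ref{lem:FP}, with probability $1-o(1)$,
\begin{equation}\label{eq:up}
\mu_X\big(R(\cdot,\theta)\ge q_+-4\delta\big)\le\frac{e^{n\cF(q_+)+o(n)}}{Z_X}\le e^{-cn},\qquad
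\mu_X\big(\delta\le q_+-R(\cdot,\theta)\le3\delta\big)\le\frac{e^{n\cF(q_+)-cn}}{Z_X}.
\end{equation}
Fix $N\ge16M^2/\delta$. Let $\varrho$ be the restriction of $\mu_X^{\otimes N}$ to the tuples whose average $\bar\sigma$ satisfies $|\bar\sigma|^2\le n(q_++\delta)$.

\begin{lemma}\label{lem:low}
With probability $1-o(1)$,
\[
Z_X^N\,\varrho\big(\min\nolimits_pR(\sigma^p,\theta)\ge q_+-\delta\big)\ge e^{nN\cF(q_+)-o(n)}.
\]
\end{lemma}
\begin{proof}
Given $\theta$, the left side is a partition function on a deterministic set of tuples. The construction below shows that this set is non-empty with high probability. By Lindeberg replacement as in Lemma \ref{lem:FP}, and the Efron--Stein inequality, we may assume that the channel is Gaussian. Rescale so that $X=\frac\beta n\theta\theta^{\sf T}+W$ and $H(\sigma)=\frac\beta2\ip\sigma{X\sigma}-\frac{\beta^2}{4n}|\sigma|^4$.

Run AMP from the signal. Set $m^{-1}=0$, $m^0=\theta$, $q_0=1$, and
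\[
z^{j+1}=\beta Xm^j-\beta^2(1-q_j)m^{j-1},\qquad m^{j+1}=\sF(z^{j+1};\beta^2q_j),\qquad q_{j+1}=\psi(\beta^2q_j).
\]
Then $q_j\downarrow q_+$. By state evolution, the coordinates of $(z^j)_j$ are asymptotically distributed as $\gamma\Theta+B_\gamma$ at the times $\gamma=\beta^2q_{j-1}$, where $B$ is a Brownian motion.

Fix a large $k$, and write $\eps_k$ for quantities that vanish as $k\to\infty$. Let $m=m^k$, let $\nu$ be the product of the scalar posteriors given $z^k$, and let $\xi=\sigma-m$. State evolution gives $\beta\ip m{Xm}/n\to\beta^2q_+(2-q_+)+\eps_k$. On a set $\mathcal S$ of $\nu$-mass $1-o(1)$, the following hold:
\begin{itemize}
\item $R(\sigma,\theta)=q_k+o(1)$ and $|\sigma|^2/n=1+o(1)$;
\item $|\xi|^2/n=1-q_k+o(1)$ and $\ip\xi{Xm}=o(n)$;
\item $\frac1n\log(d\nu/d\pi^{\otimes n})=\beta^2q_+/2-\varphi(\beta^2q_+)+\eps_k+o(1)$;
\item the projection of $\xi$ on the span of $m^0,\dots,m^k$ is $o(\sqrt n)$.
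\end{itemize}
Condition on $\theta$ and $Xm^0,\dots,Xm^k$. On the orthogonal complement of the span, $X$ then agrees with an independent GOE matrix $W'$. So on $\mathcal S$,
\[
H(\sigma)-\log\frac{d\nu}{d\pi^{\otimes n}}=n\big(\cF(q_+)+\eps_k+o(1)\big)+H'(\xi),\qquad H'(\xi)=\frac\beta2\ip\xi{W'\xi}-\frac{\beta^2}{4n}|\xi|^4.
\]
Let $\tilde Z$ be the integral of $\exp(\sum_pH'(\xi^p))$ with respect to $\nu^{\otimes N}$, over the tuples in $\mathcal S^N$ with $|\bar\xi|^2\le\delta n/2$. For large $k$ these tuples satisfy both constraints of the lemma. It remains to show that $\log\tilde Z\ge-o(n)$.

The quantity $Z'=\int e^{H'}d\nu$ is the likelihood ratio, relative to GOE, of the model with spike $\frac\beta n\xi\xi^{\sf T}$. The state evolution map of that model converges to $r\mapsto\psi(\beta^2(q_{k-1}+r))-q_k$. For large $k$ this is less than $r$ for all $r>0$, since $q_+$ is the largest fixed point and is stable.

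The interpolation in Lemma \ref{lem:FP} applies to any product prior with bounded support. So, in this spiked model, $\E\log Z'=o(n)$ and posterior overlaps tend to zero. Also $Z'\ge1/4$ with probability at least $3/4$. Hence $\tilde Z\ge4^{-N}/2$ with probability at least $1/2$.

The relative entropy of the spiked model with respect to GOE is $\E\log Z'=o(n)$. The same event therefore has probability $e^{-o(n)}$ under GOE. Gaussian concentration of $\log\tilde Z$ finishes the proof.
\end{proof}

Call $\theta$ \emph{typical} for $X$ if it satisfies \eqref{eq:up} and the bound of Lemma \ref{lem:low}. Typical points have $\mu_X$-mass $1-o(1)$, with high probability. Draw tuples $(\sigma^{l,p})_{p\le N}$, $l\ge1$, independently from the normalization of $\varrho$. Put $R_l(\theta)=\min_pR(\sigma^{l,p},\theta)$ and
\[
\mathcal S_l=\{\theta\text{ typical}:\ R_l(\theta)\ge q_+-\delta,\ \ R_{l'}(\theta)<q_+-3\delta\text{ for all }l'<l\}.
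\]
Since $R_l$ is $M/\sqrt n$-Lipschitz, these sets are $2\delta\sqrt n/M$ apart.

For typical $\theta$, consider the first $l$ with $R_l(\theta)\ge q_+-3\delta$. By \eqref{eq:up} and Lemma \ref{lem:low}, it has $R_l(\theta)\ge q_+-\delta$ with probability $1-o(1)$. So for some choice of tuples, the sets have total mass $1-o(1)$.

Let $\mathcal S_l$ be non-empty. Testing against $\bar\sigma^l$ shows that the mean of $\mu_X(\cdot\mid\mathcal S_l)$ has squared norm at least
\[
n(q_+-\delta)^2/(q_++\delta)\ge n(q_+-3\delta).
\]
Two samples from this conditional law thus have overlap at least $q_+-4\delta$ with probability bounded below. By \eqref{eq:up}, this probability is at most $e^{-cn}/\mu_X(\mathcal S_l)$. This proves the mass bound, after decreasing $c$.

Finally, consider the $c\sqrt n/3$-neighborhoods of the sets $\mathcal S_l$. By Gaussian concentration, an $o(\sqrt n)$-Lipschitz image of a Gaussian measure cannot give non-vanishing mass to two disjoint unions of them. So it gives total mass $o(1)$ to all of them but one. Discard this exceptional set for each of the $e^{o(n)}$ components of $\nu$. The remaining sets have $\mu_X$-mass $1-o(1)$, while their neighborhoods have $\nu$-mass $o(1)$. Hence $W_2(\nu,\mu_X)\ge c\sqrt n/4$. \qed

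\end{document}
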